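\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\fl}{\mathfrak f}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Margulis lemma for the Symanzik and Siegel metrics]{Flags of loops and a Margulis lemma for the Symanzik and Siegel metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

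\begin{abstract}
The first Symanzik polynomial of a graph is the determinant of a quadratic form on its cycles, and the periods of a degenerating Riemann surface are governed by a bounded perturbation of this form. Measuring the variation of the form, or of the periods, gives invariant path pseudo-metrics on Outer space and on Teichm\"uller space.

We prove a Margulis lemma for both metrics, together with its converse. In each case there is a single explicit subgroup, up to conjugacy, which virtually contains every group generated by elements of small displacement, and all its elements have translation length zero. This determines, up to powers, the automorphisms of free groups and the mapping classes which can be realized with arbitrarily small variation of periods. In genus at least three they include pseudo-Anosov classes. We also show that the two metrics dominate the free factor graph and the compression body graph, so that orbits grow linearly for certain elements acting trivially on homology. The main tool is a flag of loops in a graph, which is stable under small perturbations of its quadratic form.
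\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph of genus $n=|E|-|V|+1$, with edge lengths $y=(y_e)_{e\in E}$. Its homology $H_1(G,\R)\subset\R^E$ carries the positive definite quadratic form
\[
Q_y(w)=\sum_{e\in E}y_ew_e^2 .
\]
The determinant of $Q_y$ in an integral basis is the first Symanzik polynomial $\psi_G(y)=\sum_T\prod_{e\notin T}y_e$, where $T$ runs over the spanning trees. When Riemann surfaces degenerate to a stable curve with dual graph $G$, the Hodge norm induces on $H_1(G,\R)$ a form which differs from $Q_y$ by a bounded amount. This is the starting point of the work of Amini, Bloch, Burgos Gil and Fres\'an on Feynman amplitudes and heights \cite{ABBF}, and Amini \cite{Am} proved that such a perturbation changes the ratio of the two Symanzik polynomials only by a bounded quantity.

In those papers the graph is fixed. Here we let the graph, or the surface, move in its moduli space, and we ask how much of its topology survives when the form is only slightly perturbed. More precisely: \emph{which monodromies can occur along a loop on which the periods vary little?} Homology alone gives no information about monodromies in the Torelli group. Since the period map contracts large sets, the usual Margulis lemma does not apply either.

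\subsection{The Symanzik metric}

We give the space of positive definite forms on a real vector space the invariant Riemannian metric $\tr\bigl((Q^{-1}dQ)^2\bigr)$. Two forms at distance at most $r$ satisfy
\begin{equation}\label{eq:ratio}
e^{-r}Q\le Q'\le e^rQ .
\end{equation}

Let $F$ be a free group of rank $n\ge2$. A \emph{marked graph} is a finite connected graph $G$ with an isomorphism $\pi_1(G)\simeq F$, taken up to conjugation. Let $\X_n$ be the unprojectivized Outer space \cite{CV}, whose points are the marked metric graphs with all vertices of degree at least three. Each point gives a form on $H_1(F,\R)$. The length of a path in $\X_n$ is by definition the length of the corresponding path of forms, and $d(x,x')$ is the infimum of the lengths of paths from $x$ to $x'$. On the cell of a graph $G$ the line element is
\[
ds^2=-\sum_{e,f\in E}\frac{\partial^2\log\psi_G}{\partial y_e\,\partial y_f}\,dy_e\,dy_f ,
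\]
so we call $d$ the \emph{Symanzik metric}. It is a pseudo-metric, invariant under $\Out(F)$.

\medskip
\noindent\textbf{Notation.} For a group acting by isometries, $\Gamma_\varepsilon(x)$ is the subgroup generated by the elements $\phi$ with $d(x,\phi x)<\varepsilon$, and $\tau(\phi)=\inf_xd(x,\phi x)$ is the translation length of $\phi$.

\subsection{Statement of the main theorem for graphs}

Let $a_1,\dots,a_n$ be an ordered basis of $F$, and let $N_i$ be the normal closure of $a_1,\dots,a_i$. The \emph{flag} $\fl$ defined by this basis consists of the subgroups $N_i$ together with the conjugacy class of $a_i$ in $F/N_{i-1}$, up to inversion, for $i=1,\dots,n$. Its stabilizer
\[
B(\fl)=\bigl\{\phi\in\Out(F)\ \big|\ \phi(a_i)\text{ is conjugate to }a_i^{\pm1}\text{ modulo }N_{i-1}\text{ for all }i\bigr\}
\]
is called a \emph{triangular subgroup}. All triangular subgroups are conjugate. For $n\ge3$ they are far from being nilpotent, since they contain every automorphism which sends each $a_i$ to a conjugate of itself.

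\begin{thm}\label{thm:graphs}
Let $N=|\mathrm{GL}_n(\F_2)|$ and $\varepsilon=3^{-n}/(4N)$.
\begin{enumerate}
\item For every $x\in\X_n$, a subgroup of index at most $N$ of $\Gamma_\varepsilon(x)$ is contained in a triangular subgroup.
\item For every triangular subgroup $B$ there is a family $(x_t)$ in $\X_n$ such that $d(x_t,\phi x_t)\to0$ as $t\to\infty$, for all $\phi\in B$.
\end{enumerate}
\end{thm}

To prove this we contract a shortest loop of the graph, then a shortest loop of the quotient, and so on. We show in Section~\ref{sec:flags} that the resulting flag does not change along any path on which $Q_y$ varies little, however many changes of combinatorial type the path goes through. The theorem is deduced in Section~\ref{sec:graphs}.

\subsection{Riemann surfaces and the Siegel metric}

Let $S$ be a closed oriented surface of genus $g\ge2$, with Teichm\"uller space $\T$ and mapping class group $\Mod(S)$. A point of $\T$ gives a positive definite form on $H_1(S,\R)$, the square of the Hodge norm. The construction above gives a pseudo-metric $d$ on $\T$. Up to a constant factor it is the path metric induced from Siegel space by the period map, and we call it the \emph{Siegel metric}.

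A multicurve $\sigma$ on $S$ has a dual graph $G_\sigma$, with a surjection $\pi_1(S)\to\pi_1(G_\sigma)$. We say that $\sigma$ is \emph{planar} if all the components of $S\setminus\sigma$ have genus zero, that is, if $G_\sigma$ has genus $g$. Two nested planar multicurves define the same free quotient of $\pi_1(S)$. An \emph{ordered cut system} $\alpha$ is an ordered planar multicurve with $g$ components. Its dual graph is a rose with ordered petals, and so defines a flag $\fl_\alpha$.

A marked graph \emph{carries} the flag defined by $a_1,\dots,a_n$ if $a_1$ is represented by an embedded loop, $a_2$ is represented by an embedded loop once the first one has been contracted, and so on.

\begin{defn}\label{def:B}
The \emph{triangular subgroup} $B(\alpha)\subset\Mod(S)$ consists of the classes $\phi$ with the following property. There is a sequence of planar multicurves $\alpha=\sigma_0,\sigma_1,\dots,\sigma_l=\phi\alpha$, any two consecutive ones being nested, such that every $G_{\sigma_j}$ carries $\fl_\alpha$ and $\fl_{\phi\alpha}=\fl_\alpha$.
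\end{defn}

Concatenating sequences shows that $B(\alpha)$ is a group. It lies in the group of the handlebody defined by $\alpha$, and it maps to the triangular subgroup $B(\fl_\alpha)$. As $\Mod(S)$ is transitive on ordered cut systems, all the groups $B(\alpha)$ are conjugate.

\begin{thm}\label{thm:surfaces}
There are constants $\varepsilon>0$ and $N$, depending only on $g$, with the following properties.
\begin{enumerate}
\item For every $x\in\T$, a subgroup of index at most $N$ of $\Gamma_\varepsilon(x)$ is contained in a triangular subgroup.
\item For every triangular subgroup $B$ there is a family $(x_t)$ in $\T$ such that $d(x_t,\phi x_t)\to0$ as $t\to\infty$, for all $\phi\in B$.
\item If $g\ge3$, triangular subgroups contain pseudo-Anosov classes.
\end{enumerate}
\end{thm}

The two theorems answer the question asked above.

\begin{cor}
For an element $\phi$ of $\Out(F)$ or of $\Mod(S)$, the following are equivalent.
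\begin{itemize}
\item[(i)] Some positive power of $\phi$ has translation length less than $\varepsilon$.
\item[(ii)] Some positive power of $\phi$ has translation length zero.
\item[(iii)] Some positive power of $\phi$ lies in a triangular subgroup.
\end{itemize}
In particular, a mapping class with no positive power extending over a handlebody has translation length at least $\varepsilon$, even if it acts trivially on homology.
\end{cor}

The proofs also give lower bounds at large scale.

\begin{thm}\label{thm:lip}
\begin{enumerate}
\item For $n\ge3$, sending a graph to a shortest loop is a coarsely Lipschitz map from $(\X_n,d)$ to the free factor graph. Hence $d(x,\phi^jx)$ grows linearly in $j$ for every fully irreducible $\phi\in\Out(F)$.
\item Sending a Riemann surface to the compression body obtained by compressing a shortest geodesic is a coarsely Lipschitz map from $(\T,d)$ to the compression body graph. Hence every term of the Johnson filtration contains a class $\phi$ for which $d(x,\phi^jx)$ grows linearly in $j$.
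\end{enumerate}
\end{thm}

There are fully irreducible elements acting trivially on homology for all $n\ge3$ \cite{CP}. By Theorem~\ref{thm:surfaces}, the compression body graph cannot be replaced by the curve graph when $g\ge3$.

\medskip

The Jacobian map on Outer space and the metrics it induces were studied by Baker \cite{Ba} and Ji \cite{Ji}, and the fibres of the tropical Torelli map were determined by Caporaso and Viviani \cite{CaV}. For the Siegel metric on the moduli space of curves see Habermann and Jost \cite{HJ}, and for the position of the Jacobian locus at large scale see Ji and Leuzinger \cite{JL}. The minima of a form on the classes modulo $2$, which we use below, are the vonorms of Conway and Sloane \cite{CS}.

Our results have three limitations. We classify the elements of small translation length, but Theorem~\ref{thm:lip} falls short of classifying those whose orbits grow linearly. The constant $\varepsilon$ for surfaces comes from compactness and is not explicit. Finally, we make no progress on the basis exchange problems to which the combinatorial part of \cite{Am} is related, notably White's conjecture on quadratic generation, for which see \cite{La}.

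\section{Flags of loops}\label{sec:flags}

In this section graphs are finite and connected, of genus $n\ge1$, and may have vertices of any degree. A \emph{loop} is an embedded circle.

\begin{defn}
A \emph{sequence of loops} in $G$ is a sequence $c_1,\dots,c_n$, where $c_i$ is a loop in the graph obtained from $G$ by contracting $c_1,\dots,c_{i-1}$ in turn. The edges of $c_i$ have \emph{level} $i$, and the edges lying in no $c_i$ have level $0$. The \emph{reduction} of the sequence is the list of classes
\[
v_i=[c_i]\in H_1(G,\F_2)/\langle v_1,\dots,v_{i-1}\rangle,\qquad i=1,\dots,n.
\]
\end{defn}

Pick an edge $e_i$ in each $c_i$. Contracting the other edges of $c_i$ and deleting $e_i$ amounts to contracting $c_i$, so the complement of $\{e_1,\dots,e_n\}$ is a spanning tree. The generators $a_i$ of $\pi_1(G)$ given by the edges $e_i$ form a basis, and $a_i$ is conjugate to $c_i^{\pm1}$ modulo $N_{i-1}$. Thus a sequence of loops in a marked graph defines a flag, and the flags so obtained are those carried by $G$. Contracting the spanning tree gives a rose whose ordered petals define the same flag. The reduction depends only on the flag.

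Two marked graphs are \emph{adjacent} if one is obtained from the other by contracting a forest, possibly empty. A \emph{chain} is a finite sequence of marked graphs in which consecutive terms are adjacent. Edge lengths play no role in these two notions.

\begin{lem}\label{lem:rigid}
Suppose that two adjacent marked graphs have sequences of loops with the same reduction. Then the contraction maps one sequence onto the other, and the two sequences define the same flag.
\end{lem}

\begin{proof}
Let $G'\to G$ be the contraction, and let $c_1'$, $c_1$ be the first loops. The image of $c_1'$ is a closed walk which uses each edge at most once. A class modulo $2$ in a graph is a set of edges, so this walk uses exactly the edges of $c_1$. It therefore goes once around $c_1$, and the two loops give the same conjugacy class up to inversion. The induced map $G'/c_1'\to G/c_1$ contracts a set of edges, and this set is a forest because both graphs have genus $n-1$. We conclude by induction.
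\end{proof}

\noindent\textbf{Notation.} For a metric graph $G$ and $v\in H_1(G,\F_2)$, let $\mu(v)$ be the total length of the edges of $v$.

\begin{lem}\label{lem:vonorm}
We have $\mu(v)=\min\{Q_y(w)\mid w\in H_1(G,\Z),\ w\equiv v \bmod 2\}$.
\end{lem}

\begin{proof}
If $w\equiv v$, then $w_e^2\ge1$ on the edges of $v$, so $Q_y(w)\ge\mu(v)$. Equality is obtained by decomposing $v$ into edge-disjoint loops and orienting each of them.
\end{proof}

\begin{lem}\label{lem:stable}
Let $G$ and $G'$ be metric graphs of genus $n$ whose homology groups modulo $2$ are identified. Suppose that $|\mu'(w)-\mu(w)|\le\delta\,\mu(w)$ for all $w$, where $\delta<3^{-n}$. Let $c_1,\dots,c_n$ be a sequence of loops in $G$ obtained by choosing a shortest loop at each step. Then $G'$ has a sequence of loops with the same reduction.
\end{lem}

\begin{proof}
Put $v=[c_1]$ and $s=\mu(v)$. Then $\mu(w)\ge s$ for all $w\ne0$. Since $\delta<1/3$,
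\[
\mu'(v)\le(1+\delta)s<2(1-\delta)s\le2\min_{w\ne0}\mu'(w).
\]
So $v$ cannot contain two edge-disjoint loops of $G'$, and it is a single loop $c_1'$.

Let $\bar\mu$ and $\bar\mu'$ be the length functions of $G/c_1$ and $G'/c_1'$. Each edge of $c_1$ lies in exactly one of $w$ and $w+v$, and these two classes agree on the other edges. Hence
\[
\bar\mu(w)=\tfrac12\bigl(\mu(w)+\mu(w+v)-\mu(v)\bigr),
\]
and the same formula holds for $\bar\mu'$. For $w\notin\{0,v\}$ we get $\bar\mu(w)\ge s/2$, and then
\[
|\bar\mu'(w)-\bar\mu(w)|\le\tfrac\delta2\bigl(\mu(w)+\mu(w+v)+s\bigr)=\delta\bigl(\bar\mu(w)+s\bigr)\le3\delta\,\bar\mu(w).
\]
As $3\delta<3^{-(n-1)}$, the lemma follows by induction on $n$.
\end{proof}

We can now state the main result of this section. Put $r_n=3^{-n}/2$.

\begin{prop}\label{prop:flag}
Every marked metric graph $G_0$ of genus $n$, with form $Q_0$, carries a flag $\fl$ with the following properties. Let $G_0,\dots,G_l$ be a chain, and suppose that each $G_j$ admits edge lengths whose form $Q_j$ satisfies $e^{-r_n}Q_0\le Q_j\le e^{r_n}Q_0$. Then every $G_j$ carries $\fl$. If moreover $G_l=\phi G_0$, where $\phi\in\Out(F)$ acts trivially on $H_1(F,\F_2)$, then $\phi\fl=\fl$.
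\end{prop}

\begin{proof}
Let $\fl$ be defined by a sequence of successive shortest loops in $G_0$. By Lemma~\ref{lem:vonorm}, the hypothesis of Lemma~\ref{lem:stable} holds for $G_0$ and $G_j$ with $\delta=e^{r_n}-1<3^{-n}$. So each $G_j$ carries a flag with the same reduction as $\fl$. By Lemma~\ref{lem:rigid}, these flags are all equal to $\fl$. In the last assertion, $G_l$ carries both $\fl$ and $\phi\fl$. They have the same reduction, so they are equal, again by Lemma~\ref{lem:rigid}.
\end{proof}

We next show that a flag singles out a direction at infinity in which all the graphs carrying it become close. Let $G$ carry the flag defined by $a_1,\dots,a_n$, and write $\lambda(e)$ for the level of an edge. A \emph{weight} on $G$ is a function $\theta\colon E\to\R_{\ge0}$ which vanishes in level $0$ and has sum $1$ on each level $i\ge1$. Weights form a convex set. Let $Q_{\theta,t}$ be the matrix, in the basis $a_1,\dots,a_n$, of the form given by the lengths $y_e=\theta_et^{\lambda(e)}$, and put $D_t=\operatorname{diag}(t^{1/2},t^{2/2},\dots,t^{n/2})$.

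\begin{lem}\label{lem:scale}
As $t\to\infty$, we have $D_t^{-1}Q_{\theta,t}D_t^{-1}=I+O(t^{-1/2})$, uniformly in $\theta$.
\end{lem}

\begin{proof}
Let $e$ have level $i\ge1$. The coefficient of $e$ in a cycle is unchanged by the contraction of $c_1,\dots,c_{i-1}$. It therefore vanishes on $a_1,\dots,a_{i-1}$, and it equals $\pm1$ on $a_i$. In the coordinates $w=\sum w_ja_j$, it is a linear form $\ell_e(w)=\pm w_i+\sum_{j>i}b_{ej}w_j$. Consequently $t^{i/2}\ell_e(D_t^{-1}w)=\pm w_i+O(t^{-1/2})|w|$. Square this, multiply by $\theta_e$, and sum over the edges.
\end{proof}

Suppose that $G'\to G$ contracts a forest and that both graphs carry the flag. By Lemma~\ref{lem:rigid}, an edge of $G$ has the same level in $G$ and in $G'$. So a weight on $G$, extended by zero, is a weight on $G'$.

\section{Proof of Theorem~\ref{thm:graphs}}\label{sec:graphs}

We will use twice the following consequence of Schreier's lemma. A subgroup of index at most $N$ of $\Gamma_\varepsilon(x)$ is generated by products of at most $2N-1$ of the given generators, and hence by elements which move $x$ by less than $2N\varepsilon$.

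\begin{proof}[Proof of \textup{(1)}]
Let $\fl$ be the flag which Proposition~\ref{prop:flag} attaches to $x$. The kernel of $\Gamma_\varepsilon(x)\to\mathrm{GL}_n(\F_2)$ is generated by elements $\phi$ with $d(x,\phi x)<2N\varepsilon=r_n$. Join $x$ to $\phi x$ by a path of length less than $r_n$. Every point of $\X_n$ has a neighbourhood in which all graphs are adjacent to its own graph. So finitely many points of the path form a chain from $x$ to $\phi x$. By \eqref{eq:ratio}, Proposition~\ref{prop:flag} applies to this chain, and $\phi\in B(\fl)$.
\end{proof}

For the converse we need the following statement. Let $\fl$ be defined by $a_1,\dots,a_n$, and let $R$ be the rose with these petals.

\begin{claim}\label{claim:chain}
For every $\phi\in B(\fl)$ there is a chain from $R$ to $\phi R$ all of whose terms carry $\fl$.
\end{claim}

\begin{proof}
The elements of $B(\fl)$ with this property form a subgroup, so it is enough to treat generators. We use a theorem of Day and Putman \cite[Theorem A]{DP}: the group of automorphisms of $F$ which fix the conjugacy class of $a_1$ and induce the identity on $F/N_1$ is generated by the automorphisms
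\[
a_i\mapsto a_1a_i,\qquad a_i\mapsto a_ia_1,\qquad a_1\mapsto a_ia_1a_i^{-1}\qquad(i>1),
\]
each of which fixes the other basis elements. By induction on $n$, the stabilizer of $\fl$ in $\operatorname{Aut}(F)$ is then generated by
\begin{itemize}
\item[(a)] the inversions $a_i\mapsto a_i^{-1}$;
\item[(b)] the conjugations $a_i\mapsto a_ja_ia_j^{-1}$, for $j\ne i$;
\item[(c)] the transvections $a_i\mapsto a_ja_i$ and $a_i\mapsto a_ia_j$, for $j<i$.
\end{itemize}
Indeed, the generators for $F/N_1$ lift to generators in this list.

An inversion fixes $R$. In cases (b) and (c), subdivide the $j$-th petal by a new vertex. In case (b) move both ends of the $i$-th petal to this vertex, and in case (c) move only one end. Contracting one or the other half of the $j$-th petal gives $R$ or $\phi^{\pm1}R$. The intermediate graph carries $\fl$. This is clear in case (b). In case (c) it holds because the $j$-th petal is contracted before the $i$-th.
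\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Let $G$ carry $\fl$ and let $\theta$ be a weight on $G$. For large $t$ the form $Q_{\theta,t}$ is positive definite, so the edges of length zero form a forest. Contracting them gives a point $x_t(G,\theta)$ of $\X_n$.

As $\theta$ runs along a segment, the matrix $D_t^{-1}Q_{\theta,t}D_t^{-1}$ runs along a Euclidean segment within $O(t^{-1/2})$ of $I$, by Lemma~\ref{lem:scale}. The map $Q\mapsto D_t^{-1}QD_t^{-1}$ is an isometry. Hence
\[
d\bigl(x_t(G,\theta),x_t(G,\theta')\bigr)=O(t^{-1/2})
\]
for any two weights on $G$. Two adjacent graphs carrying $\fl$ have a weight in common. Put $x_t=x_t(R,1)$. For $\phi\in B(\fl)$ we have $\phi x_t=x_t(\phi R,1)$, and Claim~\ref{claim:chain} gives $d(x_t,\phi x_t)=O(t^{-1/2})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:surfaces}}\label{sec:surfaces}

We begin by recalling the set-up. Let $\Tb$ be the augmented Teichm\"uller space of marked stable curves. The Weil--Petersson distance extends to an invariant distance defining its topology \cite{Ma}, and $\Tb/\Mod(S)$ is the compact moduli space $\overline{\mathcal M}_g$. The curves whose nodes correspond to a given multicurve $\sigma$ form a connected stratum $\T_\sigma$, which lies in the closure of $\T_{\sigma'}$ when $\sigma'\subset\sigma$.

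Let $z\in\T_\sigma$. Its versal deformation is defined over a polydisc with coordinates $(s,u)$, where $s=(s_e)_{e\in\sigma}$ and $s_e=0$ is the locus where the node $e$ persists. Put $s_e=\exp(2\pi i\zeta_e)$ and $y_e=\Im\zeta_e$. Allowing $\zeta_e=i\infty$, the coordinates $(\zeta,u)$ parametrize a neighbourhood of $z$ in $\Tb$ \cite{HK}. We call this a \emph{chart} centred at $z$. Let $h$ be the genus of $G_\sigma$, and take a symplectic basis whose first $h$ vectors span the vanishing cycles. The period matrix is
\begin{equation}\label{eq:period}
\Omega=\sum_{e\in\sigma}\zeta_e\begin{pmatrix}M_e&0\\0&0\end{pmatrix}+\Omega_0(s,u),
\end{equation}
where $M_e$ is the $h\times h$ matrix of the form $w\mapsto w_e^2$ on $H_1(G_\sigma)$, and $\Omega_0$ is holomorphic on the polydisc. The lower right block of $\Omega_0(0)$ is a period matrix of the normalization of $z$; see \cite{Na,ABBF}. We always shrink the polydisc so that $\Omega_0$ and its derivatives are bounded.

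For $x\in\T$, let $q_x$ be the form on $H_1(G_\sigma,\R)$ obtained by minimizing the Hodge form over the fibres of $H_1(S,\R)\to H_1(G_\sigma,\R)$. In terms of the blocks of $Y=\Im\Omega$, its matrix is $Y_{11}-Y_{12}Y_{22}^{-1}Y_{21}$. So near $z$, as in \cite[Section 4]{Am},
\begin{equation}\label{eq:bounded}
q_x=Q_y+O(1).
\end{equation}

Finally, let $\mathcal A_g^*$ be the Satake compactification of $\mathcal A_g$. We use two facts about it.
\begin{itemize}
\item The map $J\colon\overline{\mathcal M}_g\to\mathcal A_g^*$, which sends a curve to the Jacobian of its normalization, is continuous \cite{Na}.
\item Two sequences in $\mathcal A_g$ which converge in $\mathcal A_g^*$, and whose Siegel distance tends to zero, have the same limit \cite{Bo}.
\end{itemize}

\subsection{The fibres of the Torelli map}

For a multicurve $\sigma$, let $K_\sigma$ be its normal closure in $\pi_1(S)$. Let $\Sigma_\sigma$ be the closed surface obtained from the components of $S\setminus\sigma$ of positive genus by capping their boundaries with discs. The group $\pi_1(S)/K_\sigma$ is the free product of the fundamental groups of the components of $\Sigma_\sigma$ and of a free group. By the Kurosh theorem the surface factors are unique up to conjugation. Therefore $K_\sigma$ determines the surface $\Sigma_\sigma$, up to a homeomorphism which is unique up to isotopy. It also determines the free quotient $\pi_1(G_\sigma)$, which is obtained by killing these factors.

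The \emph{type} of $\sigma$ is the pair formed by the genus of $G_\sigma$ and the number of components of $\Sigma_\sigma$.

\begin{lem}\label{lem:type}
If $\sigma'\subset\sigma$ have the same type, then $K_{\sigma'}=K_\sigma$, and $G_{\sigma'}$ is obtained from $G_\sigma$ by contracting a forest.
\end{lem}

\begin{proof}
Remove the curves of $\sigma\setminus\sigma'$ one at a time. Each removal contracts an edge. The genus of the graph cannot drop, so this edge joins two different pieces. The number of pieces of positive genus then never increases, so it is constant, and one of the two pieces has genus zero. The removed curve is thus a product of conjugates of the other boundary curves of that piece and their inverses.
\end{proof}

Fix $A\in\mathcal A_g^*$, and let $Z\subset\Tb$ be the set of marked curves with Jacobian $A$. For $z\in Z$, write $\sigma_z$ for its multicurve of nodes. The Jacobians of the components of positive genus of the normalization are the indecomposable factors of $A$. So all the multicurves $\sigma_z$ have the same type. By Torelli's theorem, these components belong to finitely many isomorphism classes. Together they form a marked complex structure $X_z$ on $\Sigma_{\sigma_z}$. Either $Z$ is the orbit of a point of $\T$, or all its points are singular curves.

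Put $\eta=r_g/3$.

\begin{lem}\label{lem:local}
Let $z\in Z$ be singular. Every sufficiently small neighbourhood $U$ of $z$ in $\Tb$ has the following properties.
\begin{itemize}
\item[(a)] For $z'\in U\cap Z$, we have $\sigma_{z'}\subset\sigma_z$, $K_{\sigma_{z'}}=K_{\sigma_z}$ and $X_{z'}=X_z$.
\item[(b)] For $x\in U\cap\T$, there are lengths $y$ on $G_{\sigma_z}$ with $e^{-\eta}q_x\le Q_y\le e^\eta q_x$.
\item[(c)] For $x\in U\cap\T$, every shortest geodesic of $x$ belongs to $\sigma_z$.
\end{itemize}
\end{lem}

\begin{proof}
Property (b) follows from \eqref{eq:bounded}, since all the $y_e$ tend to infinity at $z$. Property (c) holds because the lengths of the curves of $\sigma_z$ tend to zero at $z$, while the other simple geodesics have length bounded below. The first two assertions of (a) follow from the description of charts and from Lemma~\ref{lem:type}.

For the last assertion of (a), let $z_j\to z$ in $Z$. It is enough to show that $X_{z_j}=X_z$ along a subsequence. Let $X$ be a component of $X_z$, and let $X^\circ$ be the complement of the preimages of the nodes. There are quasiconformal embeddings $f_j$, defined on compact subsurfaces exhausting $X^\circ$, into the corresponding component $X_j$ of $X_{z_j}$. They are compatible with the markings, and their dilatations tend to $1$.

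After passing to a subsequence, we identify all the $X_j$ conformally with one surface $X'$. Since $X'$ is compact of positive genus, the $f_j$ form a normal family. A limit $f$ is not constant, because $f_j$ is surjective on fundamental groups. So $f$ is a conformal embedding of $X^\circ$, and it extends to an isomorphism $X\to X'$. For large $j$ in the subsequence, $f_j$ is homotopic to $f$ on a fixed compact core of $X^\circ$. Hence $X_j$ and $X$ are the same marked surface.
\end{proof}

For singular $z\in Z$, choose $\rho(z)>0$, invariant under $\Mod(S)$, such that the Weil--Petersson ball of centre $z$ and radius $2\rho(z)$ satisfies Lemma~\ref{lem:local}. Let $U_z$ be the open ball of radius $\rho(z)$. If $U_z$ meets $U_{z'}$ and $\rho(z)\ge\rho(z')$, then $z'$ is within $2\rho(z)$ of $z$, so that (a) applies to $z$ and $z'$.

If $Z\subset\T$, we choose instead an invariant family of pairwise disjoint open neighbourhoods $U_z\subset\T$ of Teichm\"uller diameter at most $1$.

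\begin{claim}\label{claim:lebesgue}
There is $r\in(0,\eta]$, depending only on $g$, such that every ball
\[
\mathcal B(x)=\{x'\in\T\mid d(x,x')<r\}
\]
is contained in $\bigcup_{z\in Z}U_z$ for some $A\in\mathcal A_g^*$.
\end{claim}

\begin{proof}
The set $\bigcup_{z\in Z}U_z$ is the preimage of an open neighbourhood of $J^{-1}(A)$ in $\overline{\mathcal M}_g$. By compactness, this neighbourhood contains $J^{-1}(W_A)$ for an open neighbourhood $W_A$ of $A$. It is enough to find $r$ such that every ball of radius $r$ in $\mathcal A_g$ lies in some $W_A$.

Suppose that there is no such $r$. Then there are balls with radii tending to zero, none of which lies in any $W_A$. We may assume that their centres converge to a point $A$. Each ball contains a point outside $W_A$, and a subsequence of these points converges to a limit different from $A$. This contradicts the second fact recalled above.
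\end{proof}

\subsection{Proof of part (1)}

Put $\varepsilon=r/(2|\mathrm{Sp}_{2g}(\F_2)|)$, fix $x\in\T$, and take $Z$ as in Claim~\ref{claim:lebesgue}. Choose $z_0\in Z$ with $x\in U_{z_0}$. The ball $\mathcal B(x)$ is path connected. If $Z\subset\T$, it follows that $\mathcal B(x)\subset U_{z_0}$. Then $\Gamma_\varepsilon(x)$ fixes $z_0$, so it has order at most $84(g-1)$, and we are done.

Suppose now that $Z$ consists of singular curves. Let $Z_x$ be the set of $z\in Z$ such that $U_z$ meets $\mathcal B(x)$. By connectedness, every $z\in Z_x$ is joined to $z_0$ by a finite sequence in $Z_x$ along which consecutive sets $U_z$ meet. Along such a sequence the multicurves are nested, and by Lemma~\ref{lem:local}(a)
\begin{equation}\label{eq:constant}
K_{\sigma_z}=K_{\sigma_{z_0}}\quad\text{and}\quad X_z=X_{z_0}\qquad\text{for all }z\in Z_x .
\end{equation}
Write $\sigma_0$, $\Sigma$ and $F$ for $\sigma_{z_0}$, $\Sigma_{\sigma_0}$ and $\pi_1(G_{\sigma_0})$, and let $h$ be the rank of $F$. The dual graphs along the sequence form a chain of graphs marked by $F$.

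By \eqref{eq:ratio}, the Hodge forms at the points of $\mathcal B(x)$ are within a factor $e^\eta$ of the Hodge form at $x$. The same then holds for their quotients on $H_1(F,\R)$. By Lemma~\ref{lem:local}(b), the graphs of the chain admit lengths whose forms are within a factor $e^{3\eta}\le e^{r_h}$ of a fixed form for $G_{\sigma_0}$. Proposition~\ref{prop:flag} gives a flag $\fl$ of $F$ which is carried by $G_{\sigma_z}$ for all $z\in Z_x$. If $h=0$, this flag is empty.

Let $\Gamma_1$ be the kernel of $\Gamma_\varepsilon(x)\to\mathrm{Sp}_{2g}(\F_2)$. It is generated by elements $\phi$ with $\phi x\in\mathcal B(x)$, and these satisfy $\phi z_0\in Z_x$. By \eqref{eq:constant}, the group $\Gamma_1$ preserves $K_{\sigma_0}$, and it acts on $\Sigma$ by mapping classes which fix $X_{z_0}$. So the subgroup $\Gamma_2$ acting trivially on $\Sigma$ has index bounded in terms of $g$. By the last assertion of Proposition~\ref{prop:flag}, $\Gamma_1$ preserves $\fl$. Concatenating sequences, we obtain:

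\begin{itemize}
\item[($*$)] For every $\phi\in\Gamma_2$, there is a sequence of multicurves from $\sigma_0$ to $\phi\sigma_0$, consecutive ones being nested, all with normal closure $K_{\sigma_0}$ and with dual graphs carrying $\fl$.
\end{itemize}

It remains to make these multicurves planar. Choose a cut system in each component of $\Sigma$, and order their union $\beta$. Let $\sigma$ be a multicurve as in ($*$). A \emph{lift of $\beta$ for $\sigma$} is a system $\hat\beta$ of $g-h$ disjoint curves in $S\setminus\sigma$ which becomes isotopic to $\beta$ in $\Sigma$. The multicurve $\sigma\cup\hat\beta$ is planar, and its dual graph is $G_\sigma$ with $g-h$ petals attached. We equip this graph with the sequence of loops formed by these petals, in order, followed by the loops defining $\fl$.

\begin{claim}\label{claim:lift}
The multicurves $\sigma\cup\hat\beta$, where $\sigma$ runs over a sequence as in \textup{($*$)} and $\hat\beta$ over the lifts for $\sigma$, all define the same flag. They are joined by sequences of nested planar multicurves whose dual graphs carry this flag.
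\end{claim}

\begin{proof}
If $\sigma'\subset\sigma$ are consecutive, a lift for $\sigma$ is also a lift for $\sigma'$, and the contraction of dual graphs matches the two sequences of loops. So we need only compare two lifts for the same $\sigma$.

Replace the capping discs of $\Sigma$ by marked points. A generic isotopy between the two lifts crosses one marked point at a time. Such a crossing replaces one curve $b$ of $\hat\beta$ by a curve $b'$ disjoint from $\hat\beta$, such that $b$, $b'$ and one boundary component of $S\setminus\sigma$ bound a pair of pants. The dual graph of $\sigma\cup\hat\beta\cup b'$ is obtained by subdividing the petal of $b$ and moving one end of an edge of $G_\sigma$ to the new vertex. The petals are still loops in this graph, and contracting them gives $G_\sigma$. So it has a sequence of loops which maps to the given ones when the edge $b'$ or the edge $b$ is contracted.
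\end{proof}

Fix a lift $\hat\beta$ for $\sigma_0$. Contracting a spanning tree as in Section~\ref{sec:flags}, we find an ordered cut system $\alpha\subset\sigma_0\cup\hat\beta$ which defines the same flag. Let $\phi\in\Gamma_2$. Since $\phi$ acts trivially on $\Sigma$, the system $\phi\hat\beta$ is a lift for $\phi\sigma_0$, with the same order. Since $\phi\fl=\fl$, the class $\phi$ maps the sequence of loops of $\sigma_0\cup\hat\beta$ to that of $\phi\sigma_0\cup\phi\hat\beta$. By Claim~\ref{claim:lift}, $\phi$ satisfies Definition~\ref{def:B}. Thus $\Gamma_2\subset B(\alpha)$. \qed

\subsection{Proof of part (2)}

Fix an ordered cut system $\alpha$. Let $\mathcal C$ be the set of planar multicurves which are joined to $\alpha$ by a sequence of nested planar multicurves with dual graphs carrying $\fl_\alpha$. It is invariant under $B(\alpha)$, and the set $\T_{\mathcal C}=\bigcup_{\sigma\in\mathcal C}\T_\sigma$ is connected. Complete the classes of the curves of $\alpha$ to a symplectic basis. Then \eqref{eq:period} holds with $h=g$, in this one basis, in every chart centred on $\T_{\mathcal C}$.

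Consider a chart centred at a point of $\T_\sigma$, with $\sigma\in\mathcal C$. We say that a family $(x_t)$ in $\T$ is \emph{adapted} to the chart if it lies in the chart and, for some weight $\theta$ on $G_\sigma$, its coordinates satisfy
\[
\zeta_e=i\,\theta_e\,t^{\lambda(e)}+O(1)\qquad(e\in\sigma).
\]

\begin{claim}\label{claim:same}
If $(x_t)$ and $(x_t')$ are adapted to the same chart, then $d(x_t,x_t')=O(t^{-1/2})$.
\end{claim}

\begin{proof}
The chart is convex in the coordinates $(\zeta,u)$. Join $x_t$ to $x_t'$ by a segment. Along it, $|s_e|$ is monotone and the argument of $s_e$ has bounded variation. So the path traced by $(s,u)$ has length bounded independently of $t$. By \eqref{eq:period}, we have $\Omega=iQ_{\theta,t}+P$ along the segment, where $\theta$ moves on a segment of weights, and where $P$ has size and total variation bounded independently of $t$. By Lemma~\ref{lem:scale}, the path $D_t^{-1}\Omega D_t^{-1}$ stays within $O(t^{-1/2})$ of $iI$ and has Euclidean length $O(t^{-1/2})$. The map $\Omega\mapsto D_t^{-1}\Omega D_t^{-1}$ is an isometry of Siegel space, and the claim follows.
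\end{proof}

\begin{claim}\label{claim:change}
Consider two charts centred on $\T_{\mathcal C}$. If the centre of the second lies in the first, then some family is adapted to both.
\end{claim}

\begin{proof}
Let $z\in\T_\sigma$ and $z'\in\T_{\sigma'}$ be the two centres, so that $\sigma'\subset\sigma$. Take a weight $\theta$ on $G_{\sigma'}$ and extend it by zero to $G_\sigma$. In the first chart, let $x_t$ have the coordinates of $z'$, except that $\zeta_e=i(L+\theta_et^{\lambda(e)})$ for $e\in\sigma'$, where $L$ is a large constant. This family is adapted to the first chart.

By openness of versality, the two charts are related near $z'$ by a biholomorphism of their bases. Under it, each $s'_e$ with $e\in\sigma'$ is the product of $s_e$ by a unit. So for large $L$ the family lies in the second chart, and $\zeta'_e=\zeta_e+O(1)$.
\end{proof}

Call two families equivalent if their distance tends to zero. By the two claims, each point $z\in\T_{\mathcal C}$ determines an equivalence class, that of the families adapted to a chart centred at $z$, and this class is locally constant in $z$. Since $\T_{\mathcal C}$ is connected, all adapted families are equivalent. An element $\phi\in B(\alpha)$ maps charts to charts and preserves levels. So if $(x_t)$ is adapted then $(\phi x_t)$ is adapted, and $d(x_t,\phi x_t)\to0$. \qed

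\subsection{Proof of part (3)}

Let $b$ be a curve of some $\sigma\in\mathcal C$. The Dehn twist $T_b$ fixes $\sigma$ and acts trivially on $\pi_1(G_\alpha)$. A sequence from $\alpha$ to $\sigma$, followed by the image of its reverse under $T_b$, shows that $T_b\in B(\alpha)$. We claim that every essential simple closed curve crosses such a curve $b$.

Call a graph a \emph{cactus} if its loops are pairwise edge-disjoint. If two cacti are adjacent, their loops correspond, and the same ordering of these loops defines the same flag in both. Extend $\alpha$ to a pants decomposition $\mathcal P$ whose dual graph is a trivalent tree with a petal attached at each of its $g$ leaves. Then $\mathcal P\in\mathcal C$, and every curve outside $\mathcal P$ crosses a curve of $\mathcal P$.

For the curves of $\mathcal P$ we use the following move. Contract an edge with distinct ends, and split the resulting vertex of degree four in a different way. This replaces a curve by one which crosses it, and we remain in $\mathcal C$ as long as the graphs are cacti. There are three cases.
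\begin{itemize}
\item For an inner edge of the tree, any such move will do.
\item For an edge leading to a petal, the new vertex carries the two ends of the petal and, since $g\ge3$, two bridges. Pair each end with one bridge. The petal becomes a loop with two edges.
\item In the graph just obtained, the edge of the original petal has distinct ends. Contract it, and then separate the two bridges from the remaining edge of the loop.
\end{itemize}
This proves the claim.

A multicurve preserved by $B(\alpha)$ has each of its components fixed by a power of each $T_b$, so it crosses no $b$. Hence $B(\alpha)$ preserves no non-empty multicurve. By Ivanov's theorem \cite{Iv}, an infinite subgroup of $\Mod(S)$ with this property contains a pseudo-Anosov class. \qed

\section{Proof of Theorem~\ref{thm:lip}}

The \emph{free factor graph} has as vertices the conjugacy classes of non-trivial proper free factors of $F$, with edges given by inclusion. Bestvina and Feighn \cite{BF} show that, for $n\ge3$, the factors defined by the proper connected subgraphs of one marked graph form a set of diameter at most $4$, and that the orbits of fully irreducible elements grow linearly.

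Let $\kappa(x)$ be the factor defined by a shortest loop of $x\in\X_n$. If $d(x,x')<r_n$, the proof of Proposition~\ref{prop:flag} shows that this conjugacy class is also a loop in $x'$. So $\kappa(x)$ and $\kappa(x')$ are at distance at most $4$. Cutting a path into pieces of length less than $r_n$, we get
\[
\operatorname{dist}\bigl(\kappa(x),\kappa(x')\bigr)\le\frac4{r_n}\,d(x,x')+4
\]
for all $x,x'\in\X_n$ and all choices of shortest loops. This proves (1).

\medskip

The \emph{compression body graph} has as vertices the non-trivial compression bodies with outer boundary $S$, that is, the subgroups $K_\sigma$ with $\sigma\ne\emptyset$. Its edges are given by inclusion. Maher and Schleimer \cite{MS} show that every term of the Johnson filtration contains an element whose orbits in this graph grow linearly.

For $x\in\T$, let $\kappa(x)=K_{\{b\}}$, where $b$ is a shortest geodesic. As before, it is enough to bound the diameter of $\kappa(\mathcal B(x))$ in terms of $g$. Take $Z$ as in Claim~\ref{claim:lebesgue}. If $Z$ consists of singular curves, Lemma~\ref{lem:local}(c) and \eqref{eq:constant} give $\kappa(x')\subset K_{\sigma_{z_0}}$ for all $x'\in\mathcal B(x)$, so the diameter is at most $2$.

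If $Z\subset\T$, then $\mathcal B(x)$ has Teichm\"uller diameter at most $1$. The shortest geodesics of its points then have bounded length on $x$. So they have bounded intersection numbers, and bounded distance in the curve graph. For two disjoint curves $b$ and $b'$, both $K_{\{b\}}$ and $K_{\{b'\}}$ lie in $K_{\{b,b'\}}$. The diameter is therefore bounded in this case as well, which proves (2). \qed

\end{document}
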